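\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
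\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Global well-posedness and blow-up for fourth- and higher-order Schr\"odinger equations with mass-conserving derivative nonlinearities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} We consider the equations
\[
i\pa_tu+(-i\pa_x)^nu=G(u),\qquad x\in\R,
\]
where $n\ge4$ is even and $G$ is an odd polynomial in $u$, $\bar u$ and their derivatives. We determine when conservation of mass, with no further structure, implies global regularity. For cubic nonlinearities with $\gamma$ derivatives it does so if and only if $\gamma\le\frac{3n}4-1$, although scaling suggests the condition $\gamma<n-1$.

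In particular, every mass-subcritical and mass-conserving fourth-order equation of this form is globally well-posed in $H^s(\R)$, $s\ge\frac12$, for data of any size. Its Sobolev norms grow at most exponentially, and exponential growth occurs. With three derivatives in the nonlinearity, solutions of arbitrarily small mass can blow up. For each even $n\ge6$, blow-up occurs even for mass-subcritical equations: a bounded soliton reaches infinite frequency and spatial infinity in finite time.

\smallskip
{\it Mathematics Subject Classification}: 35Q55; 35A01; 35B44; 35B45.

{\it Key words and phrases}: Fourth-order Schr\"odinger equation, Derivative nonlinearity, Global well-posedness, Blow-up, Interaction Morawetz estimate, Growth of Sobolev norms.
\end{quote}

\tableofcontents

\section{Introduction}
\subsection{Setting of the problem}
Let $n\ge4$ be an even integer, let $D=-i\pa_x$, and let $\omega$ be a real polynomial with leading term $\xi^n$. The subject of this paper is the global behavior of solutions to
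\begin{equation}\label{eq}
\begin{cases}
i\pa_tu+\omega(D)u=G(u),&(t,x)\in I\times\R,\\
u(0)=u_0.
\end{cases}
\end{equation}
The main case is $\omega(D)=\pa_x^4$. The nonlinearity is a finite sum of monomials
\begin{equation}\label{mono}
c\prod_{j=1}^m\pa_x^{k_j}\widetilde u,\qquad c\in\C,\quad m\ge3\ \text{odd},
\end{equation}
where each $\widetilde u$ stands for $u$ or $\bar u$. We call $k_1+\dots+k_m+\frac{m-3}2$ the \emph{weight} of \eqref{mono}. For a cubic term it is the number of derivatives. We write $G\in\cG_\gamma$ if every monomial of $G$ has weight at most $\gamma$.

\begin{definition}
$G$ is \emph{mass-conserving} if $\Im\int\bar\phi\,G(\phi)\,dx=0$ for all $\phi\in\mathcal S(\R)$.

Let $G_m^0$ be the sum of the gauge invariant monomials of degree $m$ in $G$, and define $g_m$ by $G_m^0(e^{ix\xi})=g_m(\xi)e^{ix\xi}$. We say that $G$ is \emph{conservative} if every $g_m$ is real on $\R$.
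\end{definition}

The first condition says that $\|u(t)\|_{L^2}$ is constant. It implies the second: insert $\phi=Ae^{i\vartheta+ix\xi}\chi(x/R)$ with a real bump function $\chi$, average in $\vartheta$, let $R\to\infty$ and compare powers of $A$. Examples of mass-conserving elements of $\cG_2$ are the real linear combinations of
\[
|\pa_xu|^2u,\qquad \pa_x(|u|^2\pa_xu),\qquad u\,\pa_x\Im(\bar u\pa_xu),\qquad u\,\pa_x|u|^2,\qquad i\pa_x(\bar u^3),\qquad |u|^6u .
\]
We ask for which $\gamma$ mass conservation is enough to make all solutions global. We assume no Hamiltonian structure, no sign condition and no smallness.

\subsection{Background and earlier results}
For $n=4$ the local theory is well developed. Segata \cite{S} and Huo and Jia \cite{HJ} studied the vortex filament model of Fukumoto and Moffatt \cite{FM},
\begin{equation}\label{FM}
i\pa_tu+\nu\pa_x^4u+\pa_x^2u=-\tfrac12|u|^2u+\lambda_1|u|^4u+\lambda_2\bar u(\pa_xu)^2+\lambda_3|\pa_xu|^2u+\lambda_4u^2\pa_x^2\bar u+\lambda_5|u|^2\pa_x^2u,
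\end{equation}
in which $\nu\ne0$ and all coefficients are real. Hirayama, Ikeda and Tanaka \cite{HIT} treated all polynomial nonlinearities of degree at least three with at most $\gamma\le3$ derivatives in each monomial. They proved local well-posedness in $H^s$ for $s\ge\frac{\gamma-1}2$, with large data allowed when $\gamma\le2$. They also showed that the flow map can fail to be $C^3$ below this index. Their global results concern small data and nonlinearities of degree at least four.

For $\gamma=2$ the mass therefore lies half a derivative below the local theory, and its conservation cannot be used to iterate local solutions. The large data global results known to us in this situation need a coercive energy or complete integrability. For integrable higher-order flows see Adams \cite{A1,A2} and Chen, Lu and Wang \cite{CLW}. For the second-order derivative Schr\"odinger equation see Bahouri and Perelman \cite{BP} and Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV}.

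The closest work on non-integrable cubic flows is that of Ifrim and Tataru. They obtained global solutions for small data in the defocusing case \cite{IT1}, also for general dispersion relations \cite{IT4}. Without a sign condition, they proved that $L^2$ data of size $\eps$ have lifespan at least $c\eps^{-8}$ when $\omega=\xi^2$ and the cubic symbol is bounded \cite{IT2}. That problem is locally well-posed in $L^2$. The notion of a conservative nonlinearity is theirs; the weak form used here appears in their paper with Martinez \cite{IMT}. For a priori bounds below the range of the iteration method, see also Koch and Tataru \cite{KoT}.

The standard example of a term which conserves mass but not momentum is the Raman term $u\,\pa_x|u|^2$ of fiber optics. Gordon \cite{G} computed formally that it makes the frequency of a soliton drift. On the torus it causes ill-posedness, as shown by Kishimoto and Tsutsumi \cite{KT}.

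\subsection{The critical number of derivatives}
A monomial of degree $m$ and weight $\gamma$ has scaling critical Sobolev index $s_c=-\sigma/(m-1)$, where
\[
\sigma:=n-1-\gamma .
\]
Hence $\cG_{n-2}$ consists exactly of the mass-subcritical nonlinearities of the form \eqref{mono}.

The following heuristic computation, which is not used in the proofs, leads to a different threshold. Consider a wave packet with mass $\mu$, frequency $N\gg1$ and length $\ell$. Dispersion acts on it at the rate $N^{n-2}\ell^{-2}$, and a cubic term with $\gamma$ derivatives at the rate $N^\gamma\mu\ell^{-1}$. So a soliton has $\ell\sim\mu^{-1}N^{n-2-\gamma}$. The next term in the expansion of the nonlinearity around the frequency $N$ may be $N^{\gamma-1}u\,\pa_x|u|^2$. It shifts the frequency at the rate $N^{\gamma-1}\mu\ell^{-3}$, which gives
\[
\frac1N\frac{dN}{dt}\sim\mu^4N^{4\gamma+4-3n}.
\]
The solutions of this equation are global exactly when $\gamma\le\frac{3n}4-1$.

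\subsection{Main results}
We start with the fourth-order equation.

\begin{theorem}[Global well-posedness for the fourth-order equation]\label{thm4}
Let $\omega=\xi^4$, let $G\in\cG_2$ be mass-conserving, and let $s\ge\frac12$. Then \eqref{eq} is globally well-posed in $H^s(\R)$ for arbitrary data, and
\begin{equation}\label{expb}
\|u(t)\|_{H^s}\le Ce^{C|t|}\|u_0\|_{H^s},
\end{equation}
where $C$ depends only on $G$, $s$ and $\|u_0\|_{L^2}$.
\end{theorem}

Uniqueness is understood in the class of \cite{HIT}; see Proposition \ref{HITlwp}. The theorem rests on the next result, in which $H^\infty=\bigcap_sH^s(\R)$.

\begin{theorem}[The mass controls the solution]\label{thmn}
Let $\gamma\le\frac{3n}4-1$, let $G\in\cG_\gamma$ be conservative, and let $M>0$.
\begin{enumerate}[(i)]
\item There is $T=T(\omega,G,M)>0$ such that every $u_0\in H^\infty$ with $\|u_0\|_{L^2}\le M$ has a unique solution $u\in C([-T,T];H^\infty)$.
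\item Let $s\ge0$. A solution in $C(I;H^\infty)$ with $\sup_I\|u\|_{L^2}\le M$ satisfies \eqref{expb} on $I$, with $C=C(\omega,G,s,M)$.
\end{enumerate}
In particular, all $H^\infty$ solutions are global if $G$ is mass-conserving.
\end{theorem}

\begin{remark}\label{remFM}
Equation \eqref{FM} does not conserve the mass in general, but it is conservative for all values of its coefficients. So a smooth solution can break down at a finite time $T$ only if its mass diverges. The proof gives the lower bound $\|u(t)\|_{L^2}\gtrsim(T-t)^{-1/8}$ near $T$.
\end{remark}

Both the range of $\gamma$ and the exponential rate are optimal. For an integer $\gamma\in[2,n-1]$, put $\gamma'=\min\{\gamma,n-2\}$ and
\begin{equation}\label{example}
\begin{split}
\cN(u)&=\tfrac12D\Big(\overline{Du}\;(D/2)^{\gamma-2}(u^2)\Big)+\tfrac12\bar u\,(D/2)^{\gamma-2}\big((Du)^2\big),\\
\cR(u)&=u\,\pa_x\Re\big(\bar u\,D^{\gamma'-1}u\big).
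\end{split}
\end{equation}
Here $\cN$ is the gradient of the gauge invariant functional $\frac14\Re\int\overline{(Du)^2}\,(D/2)^{\gamma-2}(u^2)\,dx$, and $\cR(u)$ is a real multiple of $u$. So both are mass-conserving cubic elements of $\cG_\gamma$. No factor in them carries more than $n-2$ derivatives, so smooth solutions exist locally and are unique (Proposition \ref{lwp}).

\begin{theorem}[Exponential growth and blow-up]\label{thmb}
Let $\omega=\xi^n$ and let $\gamma$ be an integer with $\frac{3n}4-1\le\gamma\le n-1$. There are $\kappa_0,M_0>0$ with the following property. If $0<\kappa\le\kappa_0$ and $0<M\le M_0$, then \eqref{eq} with $G=\cN+\kappa\cR$ has a solution $u\in C([0,T);H^\infty)$ with $\|u(t)\|_{L^2}=M$ such that, for every $s\ge0$:
\begin{enumerate}[(i)]
\item If $\gamma=\frac{3n}4-1$, then $T=\infty$ and $\|u(t)\|_{H^s}\sim\exp(c_n\kappa M^8st)$, where $c_n>0$.
\item If $\gamma>\frac{3n}4-1$, then $T<\infty$ and $\|u(t)\|_{H^s}\sim(T-t)^{-s/\beta}$, where $\beta=3\gamma+\gamma'+4-3n>0$.
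\item If $\frac{3n}4-1<\gamma\le n-2$, then in addition $u$ is bounded on $[0,T)\times\R$, and $u(t)\to0$ in $C^\infty_{\rm loc}(\R)$ as $t\to T$.
\end{enumerate}
\end{theorem}

Theorems \ref{thmn} and \ref{thmb} answer our question.

\begin{corollary}\label{cor}
Let $\omega=\xi^n$ and $\gamma\in\{0,1,\dots,n-1\}$. Then \eqref{eq} has a solution in $C(\R;H^\infty)$ for every mass-conserving $G\in\cG_\gamma$ and every $u_0\in H^\infty$ if and only if $\gamma\le\frac{3n}4-1$.
\end{corollary}

\begin{remark}
For $n=4$ and $\gamma=2$, the equation with exponential growth is
\[
i\pa_tu+\pa_x^4u=\tfrac12\pa_x(u^2\pa_x\bar u)-\tfrac12\bar u(\pa_xu)^2+\kappa u\,\pa_x\Im(\bar u\pa_xu).
\]
For $n=4$ and $\gamma=3$, part (ii) shows that Theorem \ref{thm4} does not extend to third-order derivative nonlinearities, even for small mass.
\end{remark}

\begin{remark}
The range in (iii) is nonempty for every even $n\ge6$. Thus four is the last even order at which a conserved subcritical mass guarantees global regularity. The first counterexample is of order six, with four derivatives in the nonlinearity.
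\end{remark}

\begin{remark}
Odd $n$ and monomials of even degree are not treated here. Above the threshold, Corollary \ref{cor} says only that some nonlinearity admits blow-up.
\end{remark}

\subsection{Strategy and ideas of the proofs}
For Theorem \ref{thmn} we estimate $\pa_x(u_N\overline{u_{\le N}})$ in $L^2_{t,x}$, uniformly under translation of one factor, by an interaction Morawetz identity. Such one-dimensional identities are due to Planchon and Vega \cite{PV} and to Colliander, Grillakis and Tzirakis \cite{CGT}. From \cite{IT1,IT2,IT4} we take their frequency localized and translation uniform use, and the division of a quartic symbol near the diagonal. Quartic corrections of the energy go back to the $I$-method \cite{CKSTT}.

The difficulty is that no local theory or Strichartz bound is available at the $L^2$ level, and the sextic terms have no sign. We bound every interaction of nearly equal frequencies by applying the Gagliardo--Nirenberg inequality to the density $|u_N|^2$. This uses only the mass and the Morawetz quantity itself, and the resulting inequalities close precisely for $\gamma\le\frac{3n}4-1$.

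For Theorem \ref{thmb} we construct an accelerating soliton by solving backward from the final time, as in Merle \cite{M} and Rapha\"el and Szeftel \cite{RS}. In the frame of the soliton the Raman term has a small size $\delta$, but $\delta$ is far from integrable in time. The energy estimate then allows errors to grow like $e^{C\kappa/\delta}$, and no expansion of finite order is accurate enough. We build a profile with error $e^{-c/\delta}$ by an iteration on shrinking complex domains, in the manner of Neishtadt \cite{N}. For small $\kappa$ this beats the growth. The derivatives lost through $\cR$ are recovered by local smoothing.

\subsection{Organization of the paper}
Section \ref{pre} contains the linear estimates and the local theory. Sections \ref{multi} and \ref{apriori} prove the a priori bound. Section \ref{approx} constructs the approximate soliton, and Section \ref{linear} studies the equation linearized around it. The main theorems are proved in Section \ref{proofs}.

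\section{Preliminaries}\label{pre}
\subsection{Notation}
We write $\la f,g\ra=\Re\int f\bar g\,dx$ and $\la\xi\ra=(1+\xi^2)^{1/2}$, and we suppress powers of $2\pi$. Fix an even function $\varphi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $N\in\{1,2,4,\dots\}$ let $P_{\le N}=\varphi(D/N)$ and $P_N=P_{\le N}-P_{\le N/2}$, with the convention $P_{\le1/2}=0$. We abbreviate $u_N=P_Nu$ and $u_{\le N}=P_{\le N}u$.

\subsection{Smoothing estimates for the free equation}
The next estimates are due to Kenig, Ponce and Vega \cite{KPV1,KPV2}. We recall the proof because we need constants that do not depend on the polynomial.

\begin{lemma}\label{kato}
Let $\Omega$ be a real polynomial of degree $n$, and let $i\pa_tw+\Omega(D)w=f_1+f_2$ on an interval containing $t_0$. Then, with a constant depending only on $n$,
\[
\big\||\Omega'(D)|^{\frac12}w\big\|_{L^\infty_tL^2_x}+\|\Omega'(D)w\|_{L^\infty_xL^2_t}
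\lesssim\big\||\Omega'(D)|^{\frac12}w(t_0)\big\|_{L^2}+\|f_1\|_{L^1_xL^2_t}+\big\||\Omega'(D)|^{\frac12}f_2\big\|_{L^1_tL^2_x}.
\]
\end{lemma}

\begin{proof}
On each interval where $\Omega$ is monotone, take $\Omega(\xi)$ as a new variable and use Plancherel's theorem. This gives $\||\Omega'(D)|^{1/2}e^{it\Omega(D)}\phi\|_{L^\infty_xL^2_t}\lesssim\|\phi\|_{L^2}$. This bound and its dual give everything except the contribution of $f_1$ to the second term.

For that contribution consider $t\ge t_0$, extend $f_1$ by zero, multiply by $e^{-at}$ with $a>0$, and take the Fourier transform in $t$. We are led to the multipliers
\[
\frac{\Omega'(\xi)}{\Omega(\xi)-z}=\sum_{j=1}^n\frac1{\xi-\xi_j},\qquad z\notin\R,
\]
where the $\xi_j\notin\R$ are the roots of $\Omega-z$. The convolution kernel of each summand is bounded by an absolute constant. Apply Minkowski's inequality and let $a\to0$. The case $t\le t_0$ is the same.
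\end{proof}

\subsection{Local well-posedness}
Put $\mathbb S=\{p-\frac{n-1}2:p\in\Z,\ p\ge4n\}$.

\begin{proposition}\label{lwp}
Suppose that $k_j\le n-2$ in every monomial \eqref{mono} of $G$. Let $s\in\mathbb S$. There is $C=C(\omega,G,s)$ such that the following holds for all $R\ge2$.
\begin{enumerate}[(i)]
\item Every $u_0\in H^\infty$ has a unique maximal solution $u\in C(I;H^\infty)$. If $\|u_0\|_{H^s}\le R$, then $I\supset[-R^{-C},R^{-C}]$.
\item Let $|J|\le R$. Let $u,U\in C(J;H^\infty)$, where $u$ solves the equation and $i\pa_tU+\omega(D)U=G(U)+f$. Assume that $\|u\|_{L^\infty H^s}$, $\|U\|_{L^\infty H^s}$ and $\|f\|_{L^\infty H^{s+1}}$ are at most $R$. Then for $t,t'\in J$,
\[
\|(u-U)(t)\|_{H^{s+1}}\le\|(u-U)(t')\|_{H^{s+1}}+R^C\big(\|u-U\|_{L^\infty H^s}+\|f\|_{L^\infty H^{s+1}}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $s=p-\frac{n-1}2$ and $p'=\lfloor\frac{p+n}2\rfloor$, so that $p'+n\le s$. On a time interval of length $T\le1$ set
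\[
\|u\|_X=\|u\|_{L^\infty_tH^s}+\|\pa_x^pu\|_{L^\infty_xL^2_t}+\sum_{j\le p'}\|\pa_x^ju\|_{L^2_xL^\infty_t}.
\]
We have $\|u\|_{L^\infty_xL^2_t}\lesssim T^{1/2}\|u\|_X$. By the Landau--Kolmogorov inequality,
\begin{equation}\label{LK}
\|\pa_x^ju\|_{L^\infty_xL^2_t}\lesssim T^{\frac1{2p}}\|u\|_X\qquad(j<p).
\end{equation}
Let $i\pa_tu+\omega(D)u=F+f$. For small $T$ we have
\[
\|u\|_X\lesssim\|u(t_0)\|_{H^s}+\|\pa_x^{p-n+1}F\|_{L^1_xL^2_t}+\|F\|_{L^1_tH^{p'}}+\|f\|_{L^1_tH^s}.
\]
For the first two parts of the norm this follows from Lemma \ref{kato} applied to $\pa_x^{p-n+1}u$, the $L^2$ energy inequality, and \eqref{LK} for the lower-order terms of $\omega'$. For the third it follows from $\|v\|_{L^2_xL^\infty_t}\le\|v(t_0)\|_{L^2}+\|\pa_tv\|_{L^1_tL^2_x}$.

Now let $l\le p-n+2$. In each term of $\pa_x^lG(u)$ one factor has at most $l+n-2\le p$ derivatives, and the others have at most $\frac l2+n-2\le p'$. Put the first in $L^\infty_xL^2_t$, two others in $L^2_xL^\infty_t$, and the rest in $L^\infty$. If $\|u\|_X,\|U\|_X\lesssim R$, we obtain
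\begin{equation}\label{Gdiff}
\|\pa_x^l(G(u)-G(U))\|_{L^1_xL^2_t}+\|G(u)-G(U)\|_{L^1_tH^{p'}}\le R^{C}\|u-U\|_X .
\end{equation}
When $l=p-n+1$ there is an additional factor $T^{1/(2p)}$, by \eqref{LK}. Hence, for $T$ a large negative power of $R$, the contraction principle gives a unique solution in $X$, and $\|u\|_X\lesssim R$. The same applies to $U$, and
\[
\|u-U\|_X\lesssim\|(u-U)(t_0)\|_{H^s}+\|f\|_{L^\infty H^s}.
\]

Next use \eqref{Gdiff} with $l=p-n+2$. By Lemma \ref{kato}, the Duhamel integral of $G(u)-G(U)$ is bounded in $L^\infty_tH^{s+1}$ by $R^C\|u-U\|_X$. The free flow is unitary on $H^{s+1}$, so (ii) follows by summing over subintervals of length $T$. The case $U=0$ shows that $H^{s+1}$ regularity persists as long as the $H^s$ norm is bounded. Induction on $s$ proves (i).
\end{proof}

At low regularity we use the following result of Hirayama, Ikeda and Tanaka.

\begin{proposition}[{\cite[Theorem 1.3, Remark 1.3 and Section 8.1]{HIT}}]\label{HITlwp}
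Let $\omega=\xi^4$ and $s\ge\frac12$, and suppose that each monomial of $G$ has degree at least three and at most two derivatives. For every $R>0$ there is $T>0$ such that data with $\|u_0\|_{H^s}\le R$ have a unique solution in a Banach space $X^s(T)\subset C([-T,T];H^s)$. The solution map is Lipschitz from this ball to $X^s(T)$.
\end{proposition}

By the linear estimates in \cite[Sections 2 and 3]{HIT}, $X^s(T)$ contains the free solutions with $H^s$ data and the Duhamel integrals of functions in $L^1_tH^s$. So it contains every $H^\infty$ solution.

\section{Multilinear estimates}\label{multi}
The classes $\cG_\gamma$ increase with $\gamma$. In this section and the next we may therefore fix $\gamma=\frac{3n}4-1$, and we let $G\in\cG_\gamma$ be conservative. Then $\gamma\ge2$ and
\begin{equation}\label{numer}
\sigma=n-1-\gamma=\frac{\gamma+1}3 .
\end{equation}
Let $u\in C(I;H^\infty)$ be a solution on a compact interval, and assume that
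\begin{equation}\label{small}
\|u\|_{L^\infty_tL^2_x}\le\eps,\qquad|I|\le\eps^2,\qquad\text{the coefficients of $\omega(\xi)-\xi^n$ have modulus at most $\eps$.}
\end{equation}
The general case will be reduced to this one by scaling. We write $\|\cdot\|_p$ for the norm of $L^p(I\times\R)$. Implicit constants depend on $n$, $s$, the degree of $G$ and an upper bound for its coefficients. The number $\eps$ is chosen last.

\subsection{The controlling quantities}
For dyadic $N,K\ge1$ and $s\ge0$ define
\begin{gather*}
B_N=N^{\frac\gamma2-1}\sup_{a\in\R}\big\|\pa_x\big(u_N\,\overline{u_{\le N}(\cdot+a)}\big)\big\|_2,\qquad
\theta_K=\sum_{K/C_1\le N\le C_1K}\big(B_N^2+\|u_N\|_2^2\big),\\
\Theta_s=\sum_KK^{2s}\theta_K,\qquad E_s=\|u\|_{L^\infty_tH^s}^2 .
\end{gather*}
These are finite. The constant $C_1$ is large compared with the constants in all the frequency localizations below.

An \emph{average} is the convolution in $x$ of $u$ with a time independent complex measure of total variation $\lesssim1$. It has \emph{frequency $\lesssim K$}, or \emph{$\sim K$}, if its spectrum lies in $\{|\xi|\lesssim K\}$, or in $\{|\xi|\sim K\}$. By Bernstein's inequality, an average of frequency $\lesssim K$ is bounded pointwise by $C\eps K^{1/2}$.

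\begin{lemma}\label{avg}
Let $v,w,v_1,\dots,v_6$ be averages of frequency $\lesssim K$.
\begin{enumerate}[(a)]
\item If $v$ has frequency $\sim K$, then $\|\pa_x(v\bar w)\|_2\lesssim K^{1-\gamma/2}\theta_K^{1/2}$.
\item If the spectra of $v$ and $w$ are at distance $\gtrsim K$, then $\|vw\|_2\lesssim K^{-\gamma/2}\theta_K^{1/2}$.
\item If $v$ has frequency $\sim K$, then
\[
\|v\|_4^4\lesssim K^{\frac{2-\gamma}3}\theta_K,\qquad\|v\|_6^6\lesssim\eps^2K^{\frac{2(2-\gamma)}3}\theta_K,\qquad\|v\|_8^8\lesssim\eps^4K^{2-\gamma}\theta_K .
\]
\item If $v_1$ and $v_2$ have frequency $\sim K$, then $\|v_1\cdots v_6\|_1\lesssim\eps^2K^{\sigma+1-\gamma}\theta_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $v\bar w=\sum_N(v_N\overline{w_{\le N}}+v_{\le N/2}\overline{w_N})$. Only $N\sim K$ contribute. Since $P_{\le N/2}=P_{\le N/2}P_{\le N}$, each term is a superposition of translates of the functions $u_N\overline{u_{\le N}(\cdot+a)}$ or their conjugates.

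(b) One of the two functions has frequency $\sim K$, and the spectrum of $v\bar w$ lies in $\{|\xi|\gtrsim K\}$. Since $|vw|=|v\bar w|$, the claim follows from (a).

(c) Let $\rho=|v|^2$. At each time,
\[
\|\rho\|_{L^p_x}^p\lesssim\|\rho\|_{L^1_x}^{\frac{p+2}3}\|\pa_x\rho\|_{L^2_x}^{\frac{2(p-1)}3},\qquad p=2,3,4 .
\]
We know that $\|\rho\|_{L^\infty_tL^1_x}\lesssim\eps^2$ and $\|\rho\|_1\lesssim\theta_K$, and (a) gives $\|\pa_x\rho\|_2^2\lesssim K^{2-\gamma}\theta_K$. Integrate in time and use H\"older's inequality.

(d) Split each of $v_3,\dots,v_6$ into a part of frequency $\sim K$ and a low part, whose spectrum is at distance $\gtrsim K$ from those of $v_1$ and $v_2$. If there are at least two low factors, pair two of them with $v_1$ and $v_2$, and use (b) and Bernstein's inequality. If there is one, use (b) once and the $L^8$ bound four times. Both cases give $\eps^2K^{1-\gamma}\theta_K$. If there is none, use the $L^6$ bound, and note that $\frac23(2-\gamma)=\sigma+1-\gamma$ by \eqref{numer}.
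\end{proof}

\subsection{Decomposition of the frequency interactions}
Let $d\ge4$ be even and $\iota\in\{+,-\}^d$, and write $z^+=z$, $z^-=\bar z$. For averages $v_j$ set
\[
T_\fm=\int_{\R^d}e^{ix\,\iota\cdot\xi}\,\fm(\xi)\prod_{j=1}^d\widehat{v_j}(t,\xi_j)^{\iota_j}\,d\xi .
\]
We call $T_\fm$ \emph{gauge invariant} if $\sum\iota_j=0$. In that case we label the variables so that the signs alternate, starting with $+$.

A symbol has \emph{size $A$ at scale $K$} if it is supported in $\{|\xi|\lesssim K\}$ and $|\pa^a\fm|\lesssim_aAK^{-|a|}$. Such a symbol can be written as
\begin{equation}\label{separate}
\fm(\xi)=A\int_{\R^d}k(z)e^{iz\cdot\xi/K}\,dz,
\end{equation}
with $k$ bounded in $\mathcal S$. So $T_\fm$ is a superposition, of total weight $\lesssim A$, of products of averages and their conjugates. Each factor can be localized to a small neighborhood of the corresponding projection of $\operatorname{supp}\fm$.

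Let $\Pi_1=\prod_j\varphi(\xi_j)$, and let $\Pi_K=\prod_j\varphi(\xi_j/K)-\prod_j\varphi(2\xi_j/K)$ for $K\ge2$. These functions sum to $1$. For $K\ge2$ we have $K/2\le\max|\xi_j|\le2K$ on the support of $\Pi_K$, and we split $\Pi_K$ into the boundedly many \emph{boxes}
\[
\Pi_K(\xi)\prod_j\chi\Big(\frac{\xi_j}{\varrho K}-\nu_j\Big),\qquad\nu\in\Z^d .
\]
Here $\chi\in C_c^\infty((-1,1))$, its integer translates sum to $1$, and $\varrho>0$ is small in terms of $n$ and the degree of $G$. There are four types of boxes.
\begin{itemize}
\item[(D)] \emph{Diagonal}: $\max\nu_j-\min\nu_j\le10d$. Then all $|\xi_j|\sim K$.
\item[(T)] \emph{Transversal}: the box is not diagonal, and there are two disjoint pairs of indices with $|\nu_i-\nu_j|\ge3$.
\end{itemize}
For any other box, order the entries as $\nu_{(1)}\le\dots\le\nu_{(d)}$. Then $\nu_{(d-1)}-\nu_{(1)}\le2$ or $\nu_{(d)}-\nu_{(2)}\le2$. So there is one exceptional index, whose frequency is at distance at least $\varrho K$ from all the others. The other frequencies lie within $3\varrho K$ of $\xi_*=\varrho K\nu_i$, where $i$ is a fixed non-exceptional index.
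\begin{itemize}
\item[(C)] \emph{High cluster}: $|\xi_*|\ge K/(8d)$.
\item[(L)] \emph{Low cluster}: $|\xi_*|<K/(8d)$.
\end{itemize}
We record two facts.
\begin{itemize}
\item[(F1)] We have $|\iota\cdot\xi|\ge K/4$ on boxes of type (L), and on boxes of type (D) when $\sum\iota_j\ne0$.
\item[(F2)] Suppose that at some point of a box, one frequency and the signed sum of the other $d-1$ both have modulus at most $\varrho K$. Then the box is of type (T).
\end{itemize}
The first is clear from the definitions. In the second, (D) is excluded because one frequency is small, and (L) is excluded by (F1). In case (C) the small frequency would be the exceptional one. The signed sum of the others would then be an odd multiple of $\xi_*$ up to $O(d\varrho K)$, which is not small.

\begin{lemma}\label{box}
Let $K\ge2$, and let $\fm$ have size $K^{\gamma-(d-4)/2}$ at scale $K$.
\begin{enumerate}[(i)]
\item If $\fm$ is supported in a box of type (T), then $\|T_\fm\|_1\lesssim\theta_K$.
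\item Suppose either that $\fm$ is supported in a box of type (C), or that $T_\fm$ is gauge invariant, $\fm$ is supported in the union of the diagonal boxes, and $\fm(\xi,\dots,\xi)=0$ for all $\xi$. Then $\|T_\fm\|_1\lesssim K^\sigma\theta_K$ if $d=4$, and $\|T_\fm\|_1\lesssim\theta_K$ if $d\ge6$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use Lemma \ref{avg}(b) on the two pairs and Bernstein's inequality on the other $d-4$ factors.

In the first case of (ii), use Lemma \ref{avg}(b) on the exceptional factor and one other. In the second, Taylor's formula gives $\fm=\sum_{j<d}(\xi_j-\xi_{j+1})\fm_j$, where $\fm_j$ has size $K^{\gamma-1-(d-4)/2}$ and is supported where all $|\xi_i|\sim K$. Since $\iota_j=-\iota_{j+1}$, Lemma \ref{avg}(a) applies to the factors $j$ and $j+1$. In both cases
\[
\|T_\fm\|_1\lesssim K^{\frac\gamma2-\frac{d-4}2}\theta_K^{1/2}\sup\|v_1\cdots v_{d-2}\|_2,
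\]
where the $v_j$ are averages of frequency $\sim K$. For $d=4$, the $L^4$ bound gives the exponent $\frac\gamma2+\frac{2-\gamma}6=\sigma$. For $d\ge6$, put four factors in $L^8$ and the rest in $L^\infty$.
\end{proof}

For $K=1$, any symbol of size $1$ satisfies $\|T_\fm\|_1\lesssim\theta_1$: put two factors in $L^2$ and the rest in $L^\infty$.

\subsection{The source of a localized mass density}
\begin{lemma}\label{source}
Let $\phi,\psi$ be symbols on $\R$ of size $1$ at scale $N$, and let
\[
S=\phi(D)G(u)\cdot\overline{\psi(D)u}-\phi(D)u\cdot\overline{\psi(D)G(u)} .
\]
Then $S=S^0+\sum_{K\lesssim N}\pa_xS_K$, where
\[
\|S^0\|_1\lesssim\sum_{K\lesssim N}K^\sigma\theta_K+\sum_{K\gg N}\theta_K
\]
and $S_K$ is a bounded number of expressions $T_\fm$, with $\fm$ of size $K^{\gamma-1-(d-4)/2}$ at scale $K$.

If $\phi$ and $\psi$ are supported in $\{|\xi|\sim N\}$, then only $K\gtrsim N$ occur, and in each term of $S_K$ two factors have frequency $\sim N$.
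\end{lemma}

\begin{proof}
A monomial of degree $m$ contributes terms with $d=m+1$ factors and at most $\gamma-\frac{d-4}2$ derivatives. Decompose them by the $\Pi_K$ and then into boxes.

If $K\gg N$, only type (T) occurs, by (F2). The operators $\phi(D)$ and $\psi(D)$ are superpositions of translations, so Lemma \ref{box}(i) gives the bound $\theta_K$.

If $K\lesssim N$, the whole symbol has size $K^{\gamma-(d-4)/2}$ at scale $K$. On the boxes named in (F1), divide it by $i\,\iota\cdot\xi$; this defines $S_K$. The piece $K=1$ and the types (T) and (C) go into $S^0$. It remains to treat the gauge invariant diagonal terms. For each $d$, add them all together. The sum of the diagonal cutoffs is symmetric in the $\xi_j$, so at $(\xi,\dots,\xi)$ the resulting symbol is a multiple of
\[
\phi(\xi)\overline{\psi(\xi)}\,\big(g_{d-1}(\xi)-\overline{g_{d-1}(\xi)}\big)=0 .
\]
So Lemma \ref{box}(ii) applies.

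Under the last assumption of the lemma, the factor outside $G$ has frequency $\sim N$, and one of the frequencies inside $G$ is $\gtrsim N$. A partition of unity specifies which one.
\end{proof}

\section{A priori estimates}\label{apriori}
We keep the assumptions of Section \ref{multi}. On the hyperplane $\xi_1-\xi_2+\xi_3-\xi_4=0$ put
\[
\alpha=\xi_1-\xi_2=\xi_4-\xi_3,\qquad\alpha'=\xi_1-\xi_4=\xi_2-\xi_3 .
\]
Then
\begin{equation}\label{res}
\omega(\xi_1)-\omega(\xi_2)+\omega(\xi_3)-\omega(\xi_4)=\alpha\alpha'q,\qquad q=\int_0^1\!\!\int_0^1\omega''(\xi_1-a\alpha-b\alpha')\,da\,db .
\end{equation}
We regard $q$ as a polynomial in $(\xi_1,\xi_2,\xi_4)$. Since $n$ is even, its leading part is positive away from the origin. By \eqref{small}, $q\sim|(\xi_1,\xi_2,\xi_4)|^{n-2}$ when $|\xi_1|\gtrsim1$.

\subsection{The bilinear estimate}
\begin{proposition}\label{mor}
Let $s\ge0$. If $\eps$ is small, then $\Theta_s\lesssim\eps^2E_s$.
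\end{proposition}

\begin{proof}
The terms $B_1^2$ and $\|u_N\|_2^2$ contribute $O(|I|E_s)=O(\eps^2E_s)$. Fix $N\ge2$ and $a\in\R$, and let $v=u_N$ and $w=u_{\le N}(\cdot+a)$.

On the set where $N/2\le|\xi_1|$ and all $|\xi_j|\le2N$, the function $\alpha/q$ agrees with a symbol of size $N^{3-n}$ at scale $N$. Let $k$ be its kernel in \eqref{separate}. Write $f^z=f(\cdot+z/N)$ and define
\[
\mathcal M(t)=N^{3-n}\int_{\R^4}k(z)\iint\sgn(x-y)\,\big(v^{z_1}\overline{v^{-z_4}}\big)(x)\,\big(w^{z_3}\overline{w^{-z_2}}\big)(y)\,dx\,dy\,dz .
\]
Clearly $|\mathcal M|\lesssim N^{3-n}\eps^2m_N$, where $m_N=\|u_N\|_{L^\infty_tL^2_x}^2$.

For Schwartz functions $v$ and $w$, $\mathcal M$ is a nonzero constant times
\[
\mathrm{p.v.}\int_{\xi_1-\xi_2+\xi_3-\xi_4=0}\frac{\alpha}{\alpha'q}\;\widehat v(\xi_1)\overline{\widehat w(\xi_2)}\,\widehat w(\xi_3)\overline{\widehat v(\xi_4)} .
\]
By \eqref{res}, differentiation along the linear flow replaces this symbol by $i\alpha^2$. So the linear part of $d\mathcal M/dt$ is a nonzero constant times $\|\pa_x(v\bar w)\|_{L^2_x}^2$. Both sides of this identity are continuous on band-limited $L^2$ functions, so it holds for our $v$ and $w$.

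In the nonlinear part of $d\mathcal M/dt$, one of the two densities is replaced by a translate of $-iS$, with $S$ as in Lemma \ref{source}. The symbols $\phi$ and $\psi$ are Littlewood--Paley symbols times $e^{\pm iz_j\xi/N}$. This costs a fixed power of $\la z\ra$, which $k$ absorbs. There is no dependence on $a$.

We estimate $S^0$ in $L^1_{t,x}$ and the other density in $L^\infty_tL^1_x$. For $\pa_xS_K$ we integrate by parts, which turns $\sgn(x-y)$ into a delta function. The result is the integral of a product of $d+2$ averages of frequency $\lesssim N$, two of which have frequency $\sim N$. Bound $d-4$ of the remaining factors of $S_K$ by $K^{1/2}$ each, and apply Lemma \ref{avg}(d). These terms contribute at most
\[
N^{3-n}\sum_{K\lesssim N}K^{\gamma-1}\,\eps^2N^{\sigma+1-\gamma}\theta_N\lesssim N^{3-n}\eps^2N^\sigma\theta_N .
\]

Integrate over $I$, multiply by $N^{\gamma-2}$, and take the supremum in $a$. Since $N^{\gamma-2}N^{3-n}=N^{-\sigma}$, we get
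\[
B_N^2\lesssim\big(\eps^2N^{-\sigma}+\Sigma_N\big)m_N+\eps^2\sum_{K\sim N}\theta_K+\eps^2N^{-\sigma}\sum_{K\gg N}\theta_K,
\]
where
\[
\Sigma_N=\sum_{K\lesssim N}(K/N)^\sigma\theta_K+N^{-\sigma}\sum_{K\gg N}\theta_K .
\]
We have $\sum_N\Sigma_N\lesssim\Theta_0$, $N^{2s}m_N\lesssim E_s$ and $\sum_{N\le K}N^{2s-\sigma}\lesssim K^{2s}$. Therefore
\[
\Theta_s\lesssim(\eps^2+\Theta_0)E_s+\eps^2\Theta_s .
\]
Since $E_0\le\eps^2$, the case $s=0$ gives $\Theta_0\lesssim\eps^4$. The general case follows.
\end{proof}

\subsection{The energy estimate}
\begin{proposition}\label{energy}
Let $s\ge0$. If $\eps$ is small, then $E_s\le2\|u(t_0)\|_{H^s}^2$ for every $t_0\in I$.
\end{proposition}

\begin{proof}
We have
\[
i\frac d{dt}\|u\|_{H^s}^2=\int\Big(G(u)\,\overline{\la D\ra^{2s}u}-\overline{G(u)}\,\la D\ra^{2s}u\Big)\,dx .
\]
Integrate from $t_0$ to $t$ and decompose into boxes. Only the hyperplane $\iota\cdot\xi=0$ matters, so the boxes in (F1) do not occur. The function $K^{-2s}\la D\ra^{2s}u_{\le2K}$ is an average. As in Lemma \ref{source}, the sum of the gauge invariant diagonal symbols of each degree vanishes on the diagonal. So Lemma \ref{box} gives the bound $K^{2s}\theta_K$ for type (T) and for all terms with $d\ge6$. The same bound holds for $K=1$. Two cases with $d=4$ remain. Put $\Phi=\sum\iota_j\omega(\xi_j)$.

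\smallskip
\noindent\underline{Type (D).} Use the coordinates $(\xi_1+\xi_3,\alpha,\alpha')$ on the hyperplane, and include the weight $\la\xi_j\ra^{2s}$ in the symbol. All four arguments are then $u$, so we may symmetrize under $(\xi_1,\xi_2)\leftrightarrow(\xi_3,\xi_4)$. This makes the symbol even in $(\alpha,\alpha')$. It vanishes at $\alpha=\alpha'=0$, so it equals
\[
\alpha^2\mathfrak r_1+\alpha'^2\mathfrak r_2+\alpha\alpha'\mathfrak r_3 .
\]
The $\mathfrak r_j$ have size $K^{2s+\gamma-2}$ and are supported where all $|\xi_i|\sim K$. The first two terms contribute $O(K^{2s}\theta_K)$, by two applications of Lemma \ref{avg}(a). The third is $\Phi\mathfrak b$ with $\mathfrak b=\mathfrak r_3/q$.

\smallskip
\noindent\underline{Type (C).} On the hyperplane, the exceptional frequency satisfies $|\xi_j-p\xi_*|\le9\varrho K$, where $p=-\iota_j\sum_{i\ne j}\iota_i\in\{\pm1,\pm3\}$. If $p=1$ the box would be diagonal. So $p^n\neq p$, and
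\[
\Phi=\iota_j(p^n-p)\xi_*^n+O\big((\varrho+\eps)K^n\big)
\]
has modulus $\sim K^n$. Hence the symbol again has the form $\Phi\mathfrak b$.

\smallskip
In both cases $\mathfrak b$ has size $K^{2s+\gamma-n}=K^{2s-\sigma-1}$ and is supported where all $|\xi_i|\sim K$. By the equation, $\int T_{\Phi\mathfrak b}\,dx$ equals $-i\frac d{dt}\int T_{\mathfrak b}\,dx$ plus four terms in which one argument of $T_{\mathfrak b}$ is replaced by $G(u)$. By Bernstein's inequality,
\[
\Big|\int T_{\mathfrak b}\,dx\Big|\lesssim\eps^2K^{-\sigma}E_s .
\]
The time integrals of the other terms are bounded by superpositions of
\[
K^{2s-\sigma-1}\|v_1v_2v_3\,\phi(D)G(u)\|_1,
\]
where the $v_j$ are averages of frequency $\sim K$ and $\phi$ has size $1$ at scale $K$. Decompose $v_3\,\phi(D)G(u)$ by the cutoffs $\Pi_{K'}$. If $K'\gg K$, use (F2), Lemma \ref{box}(i) and $\|v_1v_2\|_\infty\lesssim\eps^2K$. If $K'\sim K$, use Bernstein's inequality and Lemma \ref{avg}(d). The result is at most a constant times
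\[
\eps^2K^{2s}\Big(\theta_K+K^{-\sigma}\sum_{K'\gg K}\theta_{K'}\Big).
\]
Summing over $K$ gives $E_s\le\|u(t_0)\|_{H^s}^2+C\Theta_s+C\eps^2E_s$. Now apply Proposition \ref{mor}.
\end{proof}

\section{Construction of an accelerating soliton}\label{approx}
In this section and the next, $\omega=\xi^n$, $\gamma$ is as in Theorem \ref{thmb}, and $G=\cN+\kappa\cR$ with $0<\kappa\le1$. We keep the notation $\sigma=n-1-\gamma\ge0$ and put $\sigma'=n-1-\gamma'\ge1$.

\subsection{The moving frame}
From now on $N\ge1$ is a continuous parameter. For a small number $\mu>0$ set
\[
h=\mu N^{-\sigma},\qquad\ell=\frac1{hN},\qquad\delta=\kappa\mu N^{-\sigma'} .
\]
Thus $\delta\le\kappa h$ and $h\le\mu$. Implicit constants in this section and the next do not depend on $\mu$, $\kappa$ or $N$.

Given real functions $\lambda$ and $F$ of $N$, let $\tau,N,X,\vartheta$ solve
\begin{equation}\label{ode}
\frac{d\tau}{dt}=N^nh^2,\qquad\frac{dN}{d\tau}=FhN,\qquad\frac{dX}{dt}=-nN^{n-1},\qquad\frac{d\vartheta}{dt}=(1-n-\lambda h^2)N^n,
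\end{equation}
and define
\[
(\cT v)(t,x)=\Big(\frac\mu\ell\Big)^{\frac12}e^{i\vartheta+iN(x-X)}\,v\Big(\tau,\frac{x-X}\ell\Big).
\]
We call the new space variable $y$, and on functions of $y$ we let $D=-i\pa_y$. The operator $D$ acting on $\cT v$ corresponds to $N(1+hD)$ acting on $v$. A direct computation gives, for $u=\cT v$,
\begin{equation}\label{frame}
\begin{split}
&i\pa_tu+D^nu-G(u)=N^nh^2\,\cT\mathcal P(v),\\
&\mathcal P(v)=i\pa_\tau v+\Omega_h(D)v+\lambda v-F\cA v-\cN_h(v)-\delta\cR_h(v).
\end{split}
\end{equation}
Here
\begin{gather*}
\Omega_h(\eta)=h^{-2}\big((1+h\eta)^n-1-nh\eta\big),\qquad\cA=y+i(\sigma-1)h\big(\tfrac12+y\pa_y\big),\\
\cR_h(v)=v\,\pa_y\Re\big(\bar v\,(1+hD)^{\gamma'-1}v\big),
\end{gather*}
and $\cN_h$ is obtained from \eqref{example} by replacing $D$ with $1+hD$ and $D/2$ with $1+hD/2$. The operator $\cA$ is symmetric. The map $\cN_h$ is cubic in the functions $(hD)^jv$, $j\le n-2$, and their conjugates, and $\cN_0(v)=|v|^2v$. It is the gradient of a real functional which is invariant under phase rotations and translations.

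By the strict convexity of $\xi^n$,
\begin{equation}\label{Omega}
\Omega_h(\eta)=\eta^2a_1(h\eta),\qquad\Omega_h'(\eta)=\eta\,a_2(h\eta),
\end{equation}
where $a_1$ and $a_2$ are polynomials of degree $n-2$ that are positive on $\R$. In particular
\[
W_h(\eta):=1+\Omega_h(\eta)\sim\la\eta\ra^2\la h\eta\ra^{n-2}.
\]

At $h=0$ we have $\Omega_0=\binom n2\eta^2$, and $Q_0(y)=\sqrt2\sech\big(y/\binom n2^{1/2}\big)$ solves $W_0(D)Q_0=Q_0^3$. Let $L_0w=W_0(D)w-2Q_0^2w-Q_0^2\bar w$. We use two classical facts due to Weinstein \cite{W1,W2}. The kernel of $L_0$ is spanned over $\R$ by $iQ_0$ and $Q_0'$, and for some $c,C>0$,
\begin{equation}\label{wein}
\la L_0w,w\ra\ge c\|w\|_{H^1}^2-C\big(\la w,Q_0\ra^2+\la w,iQ_0\ra^2+\la w,Q_0'\ra^2\big).
\end{equation}

\subsection{A profile with exponentially small error}
If $Q$ depends on $\tau$ only through $N$, then $\mathcal P(Q)$ equals
\begin{equation}\label{resid}
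\cE=\Omega_h(D)Q+\lambda Q-\cN_h(Q)-\delta\cR_h(Q)-F(\cA-ihN\pa_N)Q .
\end{equation}
For functions of $y$, the notation $O(\cdot)$ refers to every Schwartz seminorm.

\begin{proposition}\label{profile}
There is $c_0>0$ such that, for all small $\mu$ and all $\kappa\le1$, there is a smooth map $N\mapsto(Q,\lambda,F)\in\mathcal S(\R)\times\R^2$ on $[1,\infty)$ with
\begin{gather*}
\|Q\|_{L^2}=\|Q_0\|_{L^2},\qquad Q=Q_0+O(h),\qquad\lambda=1+O(h),\qquad N\pa_N(Q,\lambda)=O(1),\\
F=\delta\,(f_0+O(h)),\qquad\cE=O(e^{-c_0/\delta}),
\end{gather*}
where $f_0=\|(Q_0^2)'\|_{L^2}^2/\|Q_0\|_{L^2}^2>0$.
\end{proposition}

\begin{proof}
\underline{Step 1: Function spaces.} Fix a small $r_0>0$ depending only on $n$. Let $\cY_r$ be the space of functions $f$ whose Fourier transform is holomorphic in $\{|\Im\eta|<r\}$, with norm
\[
\|f\|_r=\sup_{|b|<r}\int_\R e^{|\eta|}\,|\widehat f(\eta+ib)|\,d\eta .
\]
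The function $Q_0$ and its derivatives belong to $\cY_{3r_0}$. For $r,r'\in[r_0/2,3r_0]$ we have, uniformly,
\begin{equation}\label{Yprop}
\cY_r\hookrightarrow\mathcal S,\qquad\|fg\|_r\lesssim\|f\|_r\|g\|_{r'},\qquad\|yf\|_{r'}\lesssim\frac{\|f\|_r}{r-r'}\quad(r'<r).
\end{equation}
The last inequality is Cauchy's estimate.

Fix $N_*\ge1$ and let $N$ vary in the complex discs $\Delta_r=\{|N-N_*|<rN_*\}$, $r\le2r_0$. We regard $\cY_r$ as a real Banach space and pass to its complexification. This amounts to treating $f$ and $\bar f$ as independent, and it makes all the maps below holomorphic. In estimates, $h$ and $\delta$ denote the values at $N_*$.

If $r_0$ is small, \eqref{Omega} gives $|W_h(\eta+ib)|\sim\la\eta\ra^2\la h\eta\ra^{n-2}$ for $N\in\Delta_{2r_0}$ and $|b|\le3r_0$. Hence, as operators on $\cY_r$,
\begin{equation}\label{mult}
W_h^{-1}-W_0^{-1}=O(h),\qquad D(hD)^jW_h^{-1}=O(1)\quad(0\le j\le n-2).
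\end{equation}

\smallskip
\noindent\underline{Step 2: The regular part of the equation.} For $Z=(f,\lambda,F,\nu)\in\cY_r\times\R^3$ put $Q=W_h^{-1}f$ and
\[
\begin{split}
\Psi_{h,\delta}(Z)=\big(&f+(\lambda-1)Q-\cN_h(Q)-\delta\cR_h(Q)-FyQ_0+i\nu Q_0,\\
&\la Q,Q\ra-\la Q_0,Q_0\ra,\ \la Q,iQ_0\ra,\ \la Q,Q_0'\ra\big)\in\cY_r\times\R^3 .
\end{split}
\]
The parameter $\nu$ is auxiliary. By \eqref{Yprop} and \eqref{mult}, $\Psi_{h,\delta}$ is a bounded polynomial map whose coefficients differ from those of $\Psi_{0,0}$ by $O(h)$.

The map $\Psi_{0,0}$ vanishes at $Z_*=(W_0Q_0,1,0,0)$. Its derivative there is the identity plus a compact operator. Indeed, $f\mapsto Q_0^2W_0^{-1}f$ maps into $\cY_{3r_0}$ and gains two derivatives, so Montel's theorem applies; the other terms have finite rank. An element of the kernel satisfies
\[
L_0\dot Q+\dot\lambda Q_0-\dot FyQ_0+i\dot\nu Q_0=0,\qquad\dot Q\perp Q_0,\ iQ_0,\ Q_0' .
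\]
Pairing with $iQ_0$ and $Q_0'$ gives $\dot\nu=\dot F=0$. Next, $L_0(Q_0+yQ_0')=-2Q_0$ and $\la Q_0+yQ_0',Q_0\ra\ne0$, so pairing with $Q_0+yQ_0'$ gives $\dot\lambda=0$. Then $\dot Q=0$. The derivative is therefore invertible. Its inverse is bounded uniformly in $r\in[r_0/2,2r_0]$, because the compact part maps the space with $r=r_0/2$ into the space with $r=2r_0$.

For small $\mu$, the inverse function theorem now gives a uniformly Lipschitz inverse $\Psi_{h,\delta}^{-1}$ from a fixed ball around $0$ to a neighborhood of $Z_*$. It is holomorphic, also in $N$. It does not depend on $r$ or $N_*$, and it preserves the real space when $N$ is real.

Let $Z^0=\Psi_{h,0}^{-1}(0)$. Then $Z^0=Z_*+O(h)$ in the norm with $r=2r_0$, on $\Delta_{2r_0}$. For real $N$, pair the first component of $\Psi_{h,0}(Z^0)=0$ with $iQ^0$ and $\pa_yQ^0$. By the two invariances only the terms containing $F^0$ and $\nu^0$ survive, and they form a nonsingular linear system. So $F^0=\nu^0=0$. By analyticity this also holds for complex $N$.

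\smallskip
\noindent\underline{Step 3: Iteration.} Put $\Gamma(Q)=(\cA-ihN\pa_N)Q-yQ_0$ and
\[
Z^{j+1}=\Psi_{h,\delta}^{-1}\big(F^j\,\Gamma(Q^j),0,0,0\big).
\]
Let $[\,\cdot\,]_r$ denote the supremum over $\Delta_r$ of the norm with index $r$. By \eqref{Yprop}, \eqref{mult} and Cauchy's estimate in $N$,
\[
\big[(\cA-ihN\pa_N)W_h^{-1}f\big]_{r'}\lesssim\frac{[f]_r}{r-r'},\qquad[\Gamma(Q^0)]_{r_0}\lesssim h .
\]
For a small constant $c>0$, let $J=\lfloor c/\delta\rfloor+2$, $r_j=r_0(1-\frac j{2J})$ and $d_j=[Z^{j+1}-Z^j]_{r_j}$. Since $F^0=0$, we have $d_0\le C_0\delta$.

Let $1\le j\le J$, and suppose that $d_i\le2^{-i}C_0\delta$ for $i<j$. Then $[F^{j-1}]_{r_{j-1}}$ and $[Z^j-Z^0]_{r_{j-1}}$ are $O(\delta)$, so $[\Gamma(Q^j)]_{r_j}\lesssim h+J\delta$. Therefore
\begin{equation}\label{step}
\begin{split}
\big[F^j\Gamma(Q^j)-F^{j-1}\Gamma(Q^{j-1})\big]_{r_j}
&\le\big[(F^j-F^{j-1})\Gamma(Q^j)\big]_{r_j}+\big[F^{j-1}(\Gamma(Q^j)-\Gamma(Q^{j-1}))\big]_{r_j}\\
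&\lesssim(h+J\delta)\,d_{j-1}.
\end{split}
\end{equation}
If $c$ and $\mu$ are small, $Z^{j+1}$ is defined and $d_j\le d_{j-1}/2$. Thus $d_j\le2^{-j}C_0\delta$ for all $j\le J$.

Let $\cE^J$ be \eqref{resid} evaluated at $Z^J$. By construction and \eqref{step},
\[
\cE^J+i\nu^JQ_0=F^{J-1}\Gamma(Q^{J-1})-F^J\Gamma(Q^J)=O(2^{-J}).
\]
For real $N$ we have $\la\cE^J,iQ^J\ra=F^Jh\la N\pa_NQ^J,Q^J\ra=0$, because $\|Q^J\|_{L^2}$ is constant. Hence $\nu^J$ and $\cE^J$ are both $O(2^{-J})$.

\smallskip
\noindent\underline{Step 4: Gluing.} The functions $Z^j(N)$ do not depend on $N_*$; only the number of steps does. Take a smooth function $\chi_0$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For real $N\ge1$ set
\[
Z=Z^0+\sum_{j\ge0}\chi_0\Big(\frac c{\delta(N)}-j\Big)(Z^{j+1}-Z^j).
\]
At $N=N_*$, both $Z-Z^J$ and $N\pa_N(Z-Z^J)$ are $O(2^{-J})$. This remains true after $Q$ is multiplied by $\|Q_0\|_{L^2}/\|Q\|_{L^2}$. Cauchy's estimate bounds $N\pa_N(Q^J,\lambda^J)$. This proves everything except the formula for $F$, for which we know so far that $F=O(\delta)$.

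Finally, pair \eqref{resid} with $\pa_yQ$. The first three terms drop out, and we obtain
\[
F\big(\tfrac12\|Q_0\|_{L^2}^2+O(h)\big)=\delta\big(\tfrac12\|(Q_0^2)'\|_{L^2}^2+O(h)\big)+O(e^{-c_0/\delta}).
\]
Since $e^{-c_0/\delta}\lesssim\delta^2\le\delta h$, the formula follows.
\end{proof}

\section{Estimates for the linearized equation}\label{linear}
We now use the functions $Q,\lambda,F$ of Proposition \ref{profile} in \eqref{ode}. The linearization of $\mathcal P$ at $Q$ is
\[
\cL=i\pa_\tau+L-F\cA-\delta\cR_h'(Q),\qquad L=\Omega_h(D)+\lambda-\cN_h'(Q).
\]
The operator $L$ is a Hessian, so it is symmetric for $\la\cdot,\cdot\ra$. We use an energy norm and a local smoothing norm,
\[
\|w\|_\cH=\|W_h(D)^{1/2}w\|_{L^2},\qquad\|w\|_\cK=\|w\|_\cH+\sum_{j=0}^{n-2}\|\la y\ra^{-1}D(hD)^jw\|_{H^{1/2}} .
\]

\begin{proposition}\label{lin}
Let $\mu$ be small, and let $J$ be a $\tau$-interval of length at most $1$. Suppose that $\cT w$ is $C^1$ in time with values in $H^\infty$, and that on $J$
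\begin{equation}\label{weq}
\cL w=p_1Q-ip_2\pa_yQ+g,\qquad\la w,iQ\ra=\la w,\pa_yQ\ra=0,
\end{equation}
where $p_1$ and $p_2$ are real functions of $\tau$. Then
\begin{align}
|p_1|+|p_2|&\lesssim\|w\|_\cH+\|g\|_\cH,\label{pbound}\\
\|w\|_\cH^2&\lesssim\la Lw,w\ra+\la w,Q\ra^2,\label{coer}\\
\int_J\Big|\frac d{d\tau}\la Lw,w\ra\Big|\,d\tau&\lesssim\big(\sup_J\delta\big)\|w\|_{L^\infty\cH}^2+\big(\|w\|_{L^\infty\cH}+\|g\|_{L^\infty\cH}\big)\|g\|_{L^\infty\cH}.\label{almost}
\end{align}
\end{proposition}

\begin{proof}
\underline{Step 1: The coefficients.} Below, $V$ denotes various functions that are bounded in $\mathcal S$. The expression $\cN_h'(Q)w$ is a sum of terms $V(hD)^j\widetilde w$ with $j\le n-2$. The expression $\cR_h'(Q)w$ is a sum of terms $V\widetilde w$ and $VD(hD)^j\widetilde w$ with $j\le n-3$. Together with \eqref{Omega}, this gives
\begin{equation}\label{loc}
\begin{split}
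\|\la y\ra\cN_h'(Q)w\|_{H^{1/2}}&\lesssim\|w\|_\cH+h\|w\|_\cK,\\
\|\la y\ra\cR_h'(Q)w\|_{H^{1/2}}+\|\la y\ra^{-1}Lw\|_{H^{-1/2}}&\lesssim\|w\|_\cK .
\end{split}
\end{equation}
For $1\le j\le n$ we have $|h\eta|^j\lesssim hW_h(\eta)$. Also $W_h(\eta)\lesssim\la\eta-\eta'\ra^nW_h(\pm\eta')$. Schur's test gives
\begin{equation}\label{form}
|\la V(hD)^j\widetilde w,w\ra|\lesssim h^{\min\{j,1\}}\|w\|_\cH^2\qquad(0\le j\le n).
\end{equation}

\smallskip
\noindent\underline{Step 2: Proof of \eqref{pbound} and \eqref{coer}.} Pair \eqref{weq} with $Q$ and $i\pa_yQ$. By the orthogonality conditions, $\pa_\tau$ can be moved onto these functions, and so can the other parts of $\cL$. Their Gram matrix is uniformly invertible. This proves \eqref{pbound}.

By \eqref{form}, $\la Lw,w\ra=\|w\|_\cH^2-\la\cN_0'(Q_0)w,w\ra+O(h)\|w\|_\cH^2$. Put $w_0=W_0^{-1/2}W_h^{1/2}w$. As $h\to0$, $W_h^{-1/2}\to W_0^{-1/2}$ uniformly on $\R$, so $\|w-w_0\|_{L^2}=o(1)\|w\|_\cH$. Hence $\la Lw,w\ra=\la L_0w_0,w_0\ra+o(1)\|w\|_\cH^2$. Since $\|w_0\|_{H^1}\sim\|w\|_\cH$, \eqref{coer} follows from \eqref{wein}.

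\smallskip
\noindent\underline{Step 3: Local smoothing.} We show that
\begin{equation}\label{smooth}
\|w\|_{L^2(J;\cK)}\lesssim\|w\|_{L^\infty\cH}+\|g\|_{L^\infty\cH}.
\end{equation}
Write \eqref{weq} as $(i\pa_\tau+\Omega_h(D)+\lambda-F\cA)w=f_1+f_2$, where
\[
f_1=\cN_h'(Q)w+\delta\cR_h'(Q)w,\qquad f_2=p_1Q-ip_2\pa_yQ+g .
\]
By \eqref{frame}, the operator on the left is the free operator $i\pa_t+D^n$ written in the moving frame. Fix $\tau_0\in J$. Let $\cT_0$ be the frame which agrees with $\cT$ at $\tau_0$ and solves \eqref{ode} with $F=\lambda=0$. In this frame $N$ and $h$ are constant, and the free operator is $i\pa_{\tau'}+\Omega_{h(\tau_0)}(D)$, with $d\tau'/d\tau\sim1$.

On $J$, the relative change of $N$ is $O(\delta h)$, and $t$ changes by $O(N^{-n}h^{-2})$. So the frequencies of the two frames differ by $O(\delta/\ell)$, and their centers by $O(\delta\ell)$. Consequently
\[
(\cT_0^{-1}\cT w)(y)=c_1^{1/2}e^{i(c_2+c_3y)}\,w(c_1y+c_4),\qquad c_1-1,\ c_3,\ c_4=O(\delta),
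\]
with real $c_j$. Such maps change the norms of $\cH$, $\cK$ and $\la y\ra^{-1}H^{1/2}$ by bounded factors.

Apply Lemma \ref{kato} to $\la D\ra^{1/2}\cT_0^{-1}\cT w$. We have $|\Omega_h'|\la\eta\ra\lesssim W_h$ and $\la y\ra^{-1}\in L^2$. The multipliers $\eta(h\eta)^j/\Omega_h'(\eta)=(h\eta)^j/a_2(h\eta)$, $j\le n-2$, are bounded together with their first derivatives, so they act boundedly on $\la y\ra L^2$. Finally, $\|\la y\ra^{\pm1}\la D\ra^{1/2}f\|_{L^2}\sim\|\la y\ra^{\pm1}f\|_{H^{1/2}}$. We obtain
\[
\|w\|_{L^2\cK}\lesssim\|w\|_{L^\infty\cH}+\|\la y\ra f_1\|_{L^2H^{1/2}}+\|f_2\|_{L^1\cH}.
\]
By \eqref{loc}, the middle term is $\lesssim\|w\|_{L^\infty\cH}+\mu\|w\|_{L^2\cK}$. With \eqref{pbound}, this proves \eqref{smooth}.

\smallskip
\noindent\underline{Step 4: Proof of \eqref{almost}.} Since $\la Lw,iLw\ra=0$,
\[
\begin{split}
\frac12\frac d{d\tau}\la Lw,w\ra={}&\frac12\la(\pa_\tau L)w,w\ra-F\la Lw,i\cA w\ra-\delta\la Lw,i\cR_h'(Q)w\ra\\
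&-p_1\la w,L(iQ)\ra-p_2\la w,L\pa_yQ\ra-\la Lw,ig\ra .
\end{split}
\]
In the second term, the part $\Omega_h(D)+\lambda$ of $L$ enters only through its commutator with $\cA$. No decay of $w$ is needed for this, since $\cT\Omega_h(D)\cT^{-1}$ is a Fourier multiplier that depends smoothly on time.

We have $\pa_\tau L=FhN\pa_NL$, and $N\pa_NL$ is a bounded form on $\cH$ by \eqref{Omega} and \eqref{form}. The commutator is a multiplier bounded by $C(1+h|\eta|)|\Omega_h'|\lesssim W_h$. The form $\la\cN_h'(Q)w,i\cA w\ra$ is covered by \eqref{form}, because $V$ absorbs the factor $y$. So the first two terms are $O(\delta\|w\|_\cH^2)$. The third is $O(\delta\|w\|_\cK^2)$ by \eqref{loc}.

Put $P=\Omega_h(D)Q+\lambda Q-\cN_h(Q)$. By \eqref{resid}, $P=O(\delta)$. By the two invariances, $L(iQ)=iP$ and $L\pa_yQ=\pa_yP$. Using \eqref{pbound}, we conclude that
\[
\Big|\frac d{d\tau}\la Lw,w\ra\Big|\lesssim\delta\|w\|_\cK^2+\|w\|_\cH\|g\|_\cH .
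\]
Integrate over $J$ and apply \eqref{smooth}.
\end{proof}

\section{Proof of the main results}\label{proofs}
\subsection{Proof of Theorem \ref{thmn}}
Since $\gamma\le\frac{3n}4-1\le n-2$, Proposition \ref{lwp} applies. For $0<r\le1$ replace $u$ by $r^au(r^nt,rx)$. This has three effects.
\begin{itemize}
\item The mass $\|u\|_{L^2}^2$ is multiplied by $r^{2a-1}$.
\item The coefficient of $\xi^j$ in $\omega$ is multiplied by $r^{n-j}$.
\item The coefficient of a monomial of degree $m$ with $k$ derivatives is multiplied by $r^{n-k-a(m-1)}$.
\end{itemize}
At $a=\frac12$ the last exponent is at least $n-1-\gamma\ge1$. So we can fix $a>\frac12$ for which all these exponents are nonnegative. The rescaled nonlinearities are conservative and have uniformly bounded coefficients.

Fix $s\ge0$, and choose $\eps$ so that Proposition \ref{energy} holds for the indices $0$ and $s$. Then choose $r$ so that the lower-order coefficients of $\omega$ become at most $\eps$, and so that the bound $M$ on the $L^2$ norm becomes at most $\eps/2$.

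In the situation of (ii), \eqref{small} now holds on every interval of length $\eps^2$. So the square of the $H^s$ norm at most doubles on each such interval. Undoing the scaling gives \eqref{expb}.

For (i), take $s\in\mathbb S$. As long as $|t|\le\eps^2$ and the $L^2$ norm of the rescaled solution stays below $\eps$, Proposition \ref{energy} shows that it stays below $\eps/\sqrt2$. By continuity, this bound holds on the whole existence interval within $[-\eps^2,\eps^2]$. The $H^s$ norm is then bounded there too. By Proposition \ref{lwp}(i), the rescaled solution exists on $[-\eps^2,\eps^2]$. So we may take $T=r^n\eps^2$. \qed

\medskip
For \eqref{FM}, first rescale time so that $\nu=1$. One can take $a=1$ and $r\sim(1+M)^{-2}$. Then $T\gtrsim(1+M)^{-8}$, which proves Remark \ref{remFM}.

\subsection{Proof of Theorem \ref{thm4}}
Let $u_0\in H^s$, and choose $u_0^j\in H^\infty$ with $u_0^j\to u_0$ in $H^s$ and $\|u_0^j\|_{L^2}\le\|u_0\|_{L^2}$. By Theorem \ref{thmn}, the solutions $u^j$ are global and satisfy \eqref{expb} uniformly in $j$.

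On a given bounded time interval they therefore stay in a fixed ball of $H^s$. Cover this interval by finitely many intervals on which Proposition \ref{HITlwp} applies to that ball. By the Lipschitz bound, $u^j$ converges on each of them in turn to the solution of \cite{HIT}. So that solution is global and satisfies \eqref{expb}. The same finite iteration gives uniqueness and locally Lipschitz dependence on the data. \qed

\subsection{Proof of Theorem \ref{thmb}}
Put $\mu=M^2/\|Q_0\|_{L^2}^2$, with $M$ so small that Propositions \ref{profile} and \ref{lin} apply. Solve \eqref{ode} with $\tau=X=\vartheta=0$ and $N=N_0$ at $t=0$. The number $N_0$ will be chosen last, large in terms of $\mu$ and $\kappa$. Factors $N^C$ below are allowed to absorb constants that depend on $\mu$ and $\kappa$.

As $\tau$ runs over $[0,\infty)$, $N$ increases to infinity and $t$ runs over an interval $[0,T)$. We have
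\begin{equation}\label{Nlaw}
\frac{dN}{dt}=Fh^3N^{n+1}=\kappa\mu^4\big(f_0+O(h)\big)N^{1+\beta},\qquad\beta=n-3\sigma-\sigma'=3\gamma+\gamma'+4-3n .
\end{equation}
Let $U=\cT Q$ and $\zeta=e^{-c_0/(2\delta)}$, so that $\cE=O(\zeta^2)$. Since $\frac d{d\tau}\delta^{-1}=\sigma'Fh/\delta\sim h$, we have $-d\zeta/d\tau\sim h\zeta$. Because $\delta\le\kappa h$, it follows that
\begin{equation}\label{key}
\int_\tau^\infty\delta\zeta^2\,d\tau'\lesssim\kappa\,\zeta(\tau)^2,
\end{equation}
with a constant independent of $\mu$ and $\kappa$. Moreover, $\zeta$ decays at least exponentially in $N$. So for $a>0$, integrating $N^C\zeta^a$ over $[\tau,\infty)$, or summing it over dyadic multiples of $N$, only increases $C$.

\smallskip
\noindent\underline{Step 1: Solving backward in time.} Fix $\tau_1>0$. Let $u=\cT(Q+z)$ be the solution which equals $U$ at $\tau=\tau_1$. Write
\[
z=a\,iQ+b\,\pa_yQ+w,\qquad a,b\in\R,\qquad\la w,iQ\ra=\la w,\pa_yQ\ra=0 .
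\]
The mass is conserved, so $\|Q+z\|_{L^2}=\|Q\|_{L^2}$. Therefore
\begin{equation}\label{massz}
\la w,Q\ra=\la z,Q\ra=-\tfrac12\|z\|_{L^2}^2 .
\end{equation}
Differentiating $\mathcal P(Q)=\cE$ along phase rotations and translations gives
\[
\cL(iQ)=i\cE,\qquad\cL(\pa_yQ)=\pa_y\cE+FQ+i(\sigma-1)Fh\,\pa_yQ .
\]
Note that $(\sigma-1)Fh=\ell^{-1}d\ell/d\tau$. Hence $w$ satisfies \eqref{weq} with
\begin{equation}\label{pg}
p_1=\frac{da}{d\tau}-Fb,\qquad p_2=\frac1\ell\frac{d(\ell b)}{d\tau},\qquad g=-\cE-ia\cE-b\,\pa_y\cE+g_2,
\end{equation}
where $g_2$ collects the terms of $(\cN_h+\delta\cR_h)(Q+z)$ that are at least quadratic in $z$.

Let $s_0=\min\mathbb S$. We claim that $u$ exists for $0\le\tau\le\tau_1$ and satisfies there
\begin{equation}\label{boot}
\|w\|_\cH\le\zeta,\qquad\|z\|_{H^{s_0+1}}\le\zeta^{3/4}.
\end{equation}
By continuity and Proposition \ref{lwp}(i), it is enough to assume \eqref{boot} on an interval $[\tau_2,\tau_1]$ and to improve both bounds by a factor $\frac12$.

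\smallskip
\noindent\underline{Step 2: The energy norm.} Under \eqref{boot} we have $\|g\|_\cH+|\la w,Q\ra|\lesssim\zeta^{3/2}$, by \eqref{pg} and \eqref{massz}. Sum \eqref{almost} over unit intervals, on which $\delta$ and $\zeta$ vary by bounded factors. Using $w(\tau_1)=0$, \eqref{coer} and \eqref{key}, we get
\[
\|w(\tau)\|_\cH^2\lesssim\zeta^3+\int_\tau^\infty\big(\delta\zeta^2+\zeta^{5/2}\big)\,d\tau'\lesssim\kappa\zeta^2+N^C\zeta^{5/2}.
\]
The implicit constant does not depend on $\mu$ or $\kappa$. Fix $\kappa_0$ small, and then take $N_0$ large. We obtain $\|w\|_\cH\le\zeta/2$.

\smallskip
\noindent\underline{Step 3: The higher norms.} By \eqref{pbound}, $|p_1|+|p_2|\lesssim\zeta$. Integrating \eqref{pg} from $\tau_1$ gives $|a|+|b|\le N^C\zeta$, and so $\|z\|_{L^2}\le N^C\zeta$. Interpolation with \eqref{boot} gives
\[
\|z\|_{H^{s_0}}\le N^C\zeta^{\frac34+\epsilon_0},\qquad\epsilon_0=\frac1{4(s_0+1)} .
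\]
The maps $\cT^{\pm1}$ have norm at most $N^C$ on $H^{s_0}$ and $H^{s_0+1}$. The function $U$ solves the equation with the error $N^nh^2\cT\cE$. Since $\beta\ge0$, \eqref{Nlaw} shows that $N$ doubles in a time $O(\kappa^{-1}\mu^{-4})$.

Divide the time between $\tau$ and $\tau_1$ into intervals on which $N$ doubles. Apply Proposition \ref{lwp}(ii) on each of them with $R=N^C$, and add the results. Since $u=U$ at $\tau_1$, this gives
\[
\|z(\tau)\|_{H^{s_0+1}}\le N^C\zeta^{\frac34+\epsilon_0}\le\tfrac12\zeta^{3/4}
\]
for large $N_0$. This proves \eqref{boot}.

Repeating the last argument for $s=s_0+1,s_0+2,\dots$ gives $\|u-U\|_{H^s}\le C_sN^{C_s}\zeta^{3/4}$ for every $s$. Hence
\begin{equation}\label{close}
\|u-U\|_{H^s}\le C_s\,\zeta^{1/2}\qquad(0\le\tau\le\tau_1),
\end{equation}
with constants independent of $\tau_1$.

\smallskip
\noindent\underline{Step 4: Conclusion.} Let $\tau_1\to\infty$. By \eqref{close}, the equation and the Arzel\`a--Ascoli theorem, a subsequence of these solutions converges in $C^\infty_{\rm loc}([0,T)\times\R)$. The limit $u$ solves the equation and satisfies \eqref{close} on $[0,T)$. The equation then shows that $u\in C([0,T);H^\infty)$. Its $L^2$ norm is constant and tends to $\|U\|_{L^2}=M$, so it equals $M$. For $s\ge0$ we have $\|U\|_{H^s}\sim N^s$, and therefore $\|u(t)\|_{H^s}\sim N(t)^s$.

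If $\gamma=\frac{3n}4-1$, then $\beta=0$ and $h=\mu N^{-n/4}$. By \eqref{Nlaw}, $T=\infty$ and $h$ decays exponentially in $t$. So $N\sim\exp(\kappa\mu^4f_0t)$, which is (i).

If $\gamma>\frac{3n}4-1$, then $\beta>0$. By \eqref{Nlaw}, $T<\infty$ and $N\sim(T-t)^{-1/\beta}$, which is (ii).

If moreover $\gamma\le n-2$, then $\sigma=\sigma'\ge1$ and $\ell\sim N^{\sigma-1}\gtrsim1$. So $U$ and $u$ are bounded. By \eqref{ode} and \eqref{Nlaw}, $|X|\sim N^{n-1-\beta}=N^{4\sigma-1}$ as $t\to T$, and hence $|X|/\ell\sim N^{3\sigma}$. Since $Q$ is bounded in $\mathcal S$, all derivatives of $U$ tend to zero locally uniformly. By \eqref{close} the same holds for $u$. This proves (iii). \qed

\end{document}
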